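\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Magnetic heat kernels for fields of finite variation]
{Large time behavior of the heat kernel for two-dimensional magnetic fields of finite total variation}
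\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the large time asymptotic of the heat kernel of the magnetic Laplacian in the plane for every integrable magnetic field, and more generally for every field which is a finite signed measure. No symmetry, smallness or rate of decay is assumed, and the total flux is arbitrary. The leading term is the reproducing kernel, with respect to a Gaussian weight, of the zero energy solutions of slowest growth. If the flux is not in $\frac12\Z$, we compute the decay rate explicitly and characterize the fields for which it is a pure power. We also prove a global Gaussian upper bound and a unique continuation theorem.
\end{abstract}

\maketitle

\section{Introduction}

A magnetic field $B=\operatorname{rot}A$ in the plane gives rise to the Schr\"odinger operator
\[
H_B=(i\nabla+A)^2\qquad\text{in } L^2(\R^2).
\]
By the diamagnetic inequality, its heat kernel is bounded in modulus by $(4\pi t)^{-1}$. The Hardy inequality of Laptev and Weidl \cite{lw} indicates that the true decay as $t\to\infty$ is faster, even if $B$ vanishes at infinity. The gain is related to the quantities
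\begin{equation}\label{flux}
b(r)=\frac1{2\pi}\int_{|x|<r}B,\qquad \alpha=\lim_{r\to\infty}b(r),\qquad \varrho=\dist(\alpha,\Z).
\end{equation}

Kova\v{r}\'{\i}k \cite[Thm.~4.1]{k1} considered nonzero continuous radial fields with compact support and with $|b(r)|<1/2$ for all $r$. He proved that $e^{-tH_B}(x,y)$ lies asymptotically between two multiples of $h(x)h(y)\,t^{-1-|\alpha|}$, or of $h(x)h(y)\,t^{-1}(\log t)^{-2}$ if $\alpha=0$. Here $h$ is the positive radial solution of $H_Bh=0$.

Symmetry was dropped by Krej\v{c}i\v{r}\'{\i}k \cite{kr} and by Cazacu and Krej\v{c}i\v{r}\'{\i}k \cite{ck}. For smooth compactly supported fields they identified $(1+\varrho)/2$ as the supremum of the polynomial decay rates of the semigroup acting from a weighted space into $L^2$. Low energy resolvent expansions were obtained by Kova\v{r}\'{\i}k \cite{k2} for regular fields decaying faster than $|x|^{-4}$, and by Christiansen, Datchev and Yang \cite{cdy} for finitely many Aharonov-Bohm solenoids. For those two classes the leading term of the semigroup follows by a Laplace transform. In \cite[Sec.~3.4]{k2} it is suggested that the same behavior might persist as long as the flux is finite.

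Here we assume only that $B$ is a finite signed measure. This covers all of $L^1(\R^2)$, as well as infinite families of solenoids with absolutely summable fluxes. Our main result is Theorem \ref{main}. For $\varrho<1/2$ it says that
\begin{equation}\label{intro}
e^{-tH_B}(x,y)\ \sim\ \frac{h(x)\,\overline{h(y)}}{\int_{\R^2}|h(z)|^2\,e^{-|z|^2/4t}\,dz}\,,\qquad t\to\infty,
\end{equation}
whenever $h(x)h(y)\ne0$. The function $h$ is the solution of $H_Bh=0$ of slowest growth. It is unique up to a factor and is nonzero almost everywhere. For $\varrho=1/2$ there are two such solutions and the leading term has rank two.

Theorem \ref{rates} makes the rate explicit. If $0<\varrho<1/2$ and $h$ is suitably normalized, then
\begin{equation}\label{intro2}
e^{-tH_B}(x,y)\ \sim\ \frac{h(x)\,\overline{h(y)}}{4\pi\,\Gamma(1+\varrho)\,t}\ \exp\Big(-2\int_1^{2\sqrt t}\dist(b(r),\Z)\,\frac{dr}r\Big).
\end{equation}
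So the total flux determines the exponent, but not the rate: the law $c\,t^{-1-\varrho}$ holds if and only if $\int_1^\infty(b(r)-\alpha)\,dr/r$ converges. For every value of the flux, the rates known for short range fields persist if
\begin{equation}\label{logmom}
\int_{\R^2}\log(2+|x|)\,d|B|(x)<\infty .
\end{equation}
The examples in section \ref{sec-ex} show that no smaller power of the logarithm suffices. In section \ref{sec-est} we prove a Gaussian upper bound valid for all $x,y$ and $t$, and a two-sided bound for the weighted norm studied in \cite{kr,ck}.

That $H_B$ approaches an Aharonov-Bohm operator under dilations is the idea of \cite{kr}. We combine it with an iteration over scales of the kind used by Avellaneda and Lin \cite{al} in homogenization. This replaces the positivity arguments available for electric potentials, for which see \cite{iko,im}. To reach \eqref{intro2} we show that solutions depend on the field in a Lipschitz way with respect to total variation, see Lemma \ref{lip}. Measure valued fields were treated by means of logarithmic potentials, in the case of the Pauli operator, by Erd\H{o}s and Vougalter \cite{ev}.

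\begin{remark}
We work in the Coulomb gauge. Replacing $A$ by $A+\nabla\chi$ multiplies $h$ by $e^{i\chi}$ and both sides of \eqref{intro} by $e^{i(\chi(x)-\chi(y))}$, so this is no restriction.
\end{remark}

\section{Preliminaries}

We write $D(z,r)$ for the open disc with centre $z$ and radius $r$, and $D_r=D(0,r)$. The polar angle of $x$ is $\theta$, and $x^\perp=(-x_2,x_1)$. We put
\[
(S_ru)(x)=u(rx),\qquad \|u\|_r=\Big(\frac1{\pi r^2}\int_{D_r}|u|^2\Big)^{1/2}=\|S_ru\|_1 .
\]
Lebesgue norms always carry the symbol $L^p$. Scalar products are linear in the first argument. The notation $f\simeq g$ means that $f/g$ lies between two positive constants.

\begin{assumption}\label{ass}
The field $B$ is a real Borel measure on $\R^2$ with $\|B\|:=|B|(\R^2)<\infty$.
\end{assumption}

This is assumed throughout. We use the vector potential
\[
A(x)=A[B](x)=\frac1{2\pi}\int\frac{(x-y)^\perp}{|x-y|^2}\,dB(y),
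\]
which lies in $L^p_{loc}$ for all $p<2$, and we set $\nabla_A=\nabla-iA$. For an open set $\Omega$ let
\[
\cW(\Omega)=\{u\in L^4_{loc}(\Omega):\ \nabla_Au\in L^2_{loc}(\Omega)\}.
\]
Such functions belong to $W^{1,1}_{loc}$, and the chain rule gives
\begin{equation}\label{dia}
|u|\,\nabla|u|=\re(\bar u\,\nabla_Au),\qquad |\nabla|u||\le|\nabla_Au| .
\end{equation}
Hence $|u|\in H^1_{loc}$, and $u\in L^q_{loc}\cap W^{1,p}_{loc}$ for all $q<\infty$, $p<2$. By \eqref{dia} and the Sobolev inequality, the form
\[
Q_B[u]=\int_{\R^2}|\nabla_Au|^2,\qquad D(Q_B)=\{u\in\cW(\R^2):\ u,\nabla_Au\in L^2\},
\]
is closed. Since $A$ need not be in $L^2_{loc}$, smooth functions may fail to lie in $D(Q_B)$. The next lemma provides a correcting factor.

\begin{lemma}\label{corr}
Let $\Omega\subset D_R$ be open. Let $a=A[\sigma]+a'$ in $\Omega$, where $\sigma$ is a real measure concentrated on $D_R$ and $\|\sigma\|+\|a'\|_{L^\infty(\Omega)}\le\mu\le\mu_0$. Then there is $w\in H^1(D_R)$, with $0<w\le1$ a.e., such that $\zeta=\nabla w-iaw$ satisfies
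\[
\|1-w\|_{L^4(\Omega)}+\|\zeta\|_{L^{3/2}(\Omega)}+\|\zeta\|^2_{L^2(\Omega)}\le C(R,\mu_0)\,\mu .
\]
\end{lemma}

\begin{proof}
Let $\sigma_\pm$ be the positive and negative parts of $\sigma$, and put
\[
\psi_\pm(x)=\frac1{2\pi}\int\log\frac{2R}{|x-y|}\,d\sigma_\pm(y),\qquad w=e^{-\psi_+-\psi_-}.
\]
If $\sigma_\pm\neq0$, then $\psi_\pm>0$ in $D_R$ and $\psi_\pm\to-\infty$ at infinity. In $\Omega$ we have
\[
0\le1-w\le\psi_++\psi_-,\qquad |\zeta|\le2|\nabla\psi_+|e^{-\psi_+}+2|\nabla\psi_-|e^{-\psi_-}+\mu .
\]
Minkowski's inequality gives the bounds in $L^4$ and $L^{3/2}$. Next mollify the equation $-\Delta\psi_\pm=\sigma_\pm$ and test it with the compactly supported function $(1-e^{-2\psi})_+$, where $\psi$ is the mollification of $\psi_\pm$. This gives $2\int_{\psi>0}|\nabla\psi|^2e^{-2\psi}\le\|\sigma_\pm\|$. The $L^2$ bound follows by Fatou's lemma.
\end{proof}

Taking $\sigma=B|_{D_R}$, $\Omega=D_{R/2}$ and $a=A$, we see that $w\varphi\in D(Q_B)$ for all $\varphi\in C_0^\infty(D_{R/2})$. So $Q_B$ is densely defined, and we let $H_B$ be the associated operator. It is the usual one if $A\in L^2_{loc}$.

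For $f\in L^2_{loc}(\Omega)$, we say that $H_Bu=f$ in $\Omega$ if $u\in\cW(\Omega)$ and $\langle\nabla_Au,\nabla_A\varphi\rangle=\langle f,\varphi\rangle$ for all compactly supported $\varphi\in\cW(\Omega)$. Testing with $\chi^2u$, where $\chi$ is a cut-off function, gives Caccioppoli's inequality. Testing with $\chi^2u\,(|u|^2+\eps)^{-1/2}$ and using \eqref{dia} gives Kato's inequality $-\Delta|u|\le\re(f\,\overline{\operatorname{sgn}u})$. In particular $|u|$ is subharmonic if $f=0$. The two inequalities imply, for a solution in $D_r$,
\begin{equation}\label{local}
\|u\|_{L^\infty(D_{\tau r})}+\|\nabla_Au\|_{L^2(D_{\tau r})}\le C_\tau\big(\|u\|_r+r^2\|f\|_r\big),\qquad 0<\tau<1 .
\end{equation}
The constant does not depend on $B$, and the same holds for discs with any centre.

For bounded $\Omega$, the \emph{Dirichlet inverse} of $H_B$ is the solution operator of the form $Q_B$ restricted to functions vanishing outside $\Omega$. It is self-adjoint in $L^2(\Omega)$, and by \eqref{dia} its norm is bounded independently of $B$.

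Kato's inequality also gives $|(H_B+\lambda)^{-1}g|\le(-\Delta+\lambda)^{-1}|g|$ for $\lambda>0$. Hence $e^{-tH_B}$ has a kernel $p_t(x,y)=e^{-tH_B}(x,y)$ dominated by the free one. By the semigroup law we may choose a version which is defined for all $x,y$ outside one null set, is continuous in $t$, and satisfies
\begin{equation}\label{semi}
p_{2t}(x,y)=\int p_t(x,z)\,\overline{p_t(y,z)}\,dz .
\end{equation}
Pointwise statements are understood outside a null set independent of $t$. If $B\in L^p_{loc}$ for some $p>1$, then $A\in L^q_{loc}$ for some $q>2$. In that case the solutions and the kernel are continuous, see \cite{bhl} for the latter, and the statements hold at every point.

\section{Comparison with the Aharonov-Bohm operator}

Let $H^r$ be the operator with the field $B^r(\cdot)=B(r\,\cdot)$, understood as a measure. Its potential is $A^r=rS_rA$, and $H^rS_r=r^2S_rH_B$. Put $A_\beta=\beta x^\perp/|x|^2$, and let $H^\infty$ be the operator with field $2\pi\alpha\delta_0$ and potential $A_\alpha$. By Minkowski's inequality and dominated convergence,
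\begin{equation}\label{Aconv}
A^r\to A_\alpha\quad\text{in } L^{3/2}_{loc}(\R^2)\quad\text{as } r\to\infty .
\end{equation}
Away from the origin we measure the error by
\[
\mu(r)=\int\min\Big\{\frac{|y|}r,\frac r{|y|}\Big\}\,d|B|(y).
\]
Note that $\mu(r)\to0$ as $r\to\infty$, and that $\sum_j\mu(2^j)\le4\|B\|$. Let $\Omega_L=\{1/L<|x|<L\}$ and let $\sigma$ be the restriction of $B^r$ to $\Omega_{2L}$. Then
\begin{equation}\label{split}
A^r=A_{b(r)}+A[\sigma]+a'\ \text{ in }\Omega_L,\qquad \|\sigma\|+\|a'\|_{L^\infty(\Omega_L)}\le C_L\,\mu(r).
\end{equation}
Indeed, for $x\in\Omega_L$ the kernel $(x-y)^\perp/|x-y|^2$ is $O(1/|y|)$ if $|y|\ge2L$, and it equals $x^\perp/|x|^2+O(|y|)$ if $|y|\le1/(2L)$. The flux of $B^r$ through the latter disc differs from $b(r)$ by at most $\|\sigma\|$.

For the potential $A_\alpha$, every test function can be approximated in the form norm by smooth ones supported away from $0$. To see this, replace $\varphi$ by $\varphi\min\{1,N/|\varphi|\}$, apply a logarithmic cut-off at the origin, and mollify. So $H^\infty$ is the Friedrichs extension of the Aharonov-Bohm operator. Its heat kernel is given in \cite[Prop.~6.1]{k1}. With our sign convention and $\nu_m=|m-\alpha|$, it reads
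\begin{equation}\label{ab}
e^{-tH^\infty}(x,y)=\frac1{4\pi t}\,e^{-\frac{|x|^2+|y|^2}{4t}}\sum_{m\in\Z}I_{\nu_m}\Big(\frac{|x||y|}{2t}\Big)e^{im(\theta-\theta')}.
\end{equation}

\begin{lemma}\label{conv}
{\rm(i)} Let $r_n\to\infty$, and let $\Omega$ be a disc $D_R$ or $\R^2$. Suppose that $H^{r_n}u_n=f_n$ in $\Omega$, and that $u_n\to u$, $f_n\to f$ weakly in $L^2(\Omega)$. Then $u_n\to u$ in $L^2_{loc}(\Omega)$ and $H^\infty u=f$ in $\Omega$.

{\rm(ii)} As $r\to\infty$, $H^r\to H^\infty$ in the strong resolvent sense, and $e^{-H^r/2}\to e^{-H^\infty/2}$ in the norm of operators from $L^2(\R^2)$ to $L^2(D_1)$.
\end{lemma}

\begin{proof}
(i) By \eqref{local} and \eqref{Aconv}, $u_n$ is bounded in $W^{1,3/2}_{loc}$. Hence $u_n\to u$ in $L^4_{loc}$, and $\nabla_{A^{r_n}}u_n\to\nabla_{A_\alpha}u$ weakly in $L^2_{loc}$. Let $\varphi\in C_0^\infty(\Omega\cap\Omega_L)$, and let $w_n,\zeta_n$ be given by Lemma \ref{corr} and \eqref{split}. Then $w_n\varphi\to\varphi$ and
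\[
\nabla_{A^{r_n}}(w_n\varphi)=w_n\nabla_{A_{b(r_n)}}\varphi+\varphi\,\zeta_n\to\nabla_{A_\alpha}\varphi\qquad\text{in } L^2 .
\]
We test the equation for $u_n$ with $w_n\varphi$ and pass to the limit. Such $\varphi$ suffice, as noted above.

(ii) By (i), every weak limit point of $(H^r+1)^{-1}g$ equals $(H^\infty+1)^{-1}g$, and the convergence holds in $L^2_{loc}$. It holds in $L^2$ because of the majorant $(1-\Delta)^{-1}|g|$. Consequently, if $g_n\to g$ weakly, then $e^{-H^{r_n}/2}g_n\to e^{-H^\infty/2}g$ weakly, and by (i) strongly in $L^2(D_1)$. Since $e^{-H^\infty/2}:L^2(\R^2)\to L^2(D_1)$ is compact, this implies convergence in norm.
\end{proof}

We also need an estimate which is linear in $\mu$, so that it can be summed over dyadic scales.

\begin{lemma}\label{lip}
Let $\Omega'\Subset\Omega\Subset D_R$. Assume that either $\Omega=\Omega_L$ and $|\beta|\le\mu_0$, or $\Omega$ is a disc and $\beta=0$. Suppose that $A=A_\beta+a$ in $\Omega$, with $a$ as in Lemma \ref{corr}. If $H_Bu=0$ in $\Omega$, then there is a solution $v$ of $(\nabla-iA_\beta)^2v=0$ in $\Omega'$ with
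\[
\|u-v\|_{L^2(\Omega')}\le C\mu\,\|u\|_{L^2(\Omega)},\qquad C=C(\Omega,\Omega',R,\mu_0).
\]
\end{lemma}

\begin{proof}
Let $G$ and $G_0$ be the Dirichlet inverses in $\Omega$ for $A$ and $A_\beta$. It is enough to show that $\|G-G_0\|\le C\mu$. Indeed, take $\chi\in C_0^\infty(\Omega)$ equal to $1$ on $\Omega'$. Then $\chi u=GF$, where $F=-2\nabla\chi\cdot\nabla_Au-u\Delta\chi$ vanishes in $\Omega'$ and $\|F\|_{L^2}\le C\|u\|_{L^2(\Omega)}$. So $v=G_0F$ has the required properties.

Now let $F$ be any function with $\|F\|_{L^2(\Omega)}=1$. Put $v=G_0F$ and $\nabla_0=\nabla-iA_\beta$. Then $\|v\|_{H^2(\Omega)}\le C$, so $v$ is bounded in $L^\infty$ and $\nabla_0v$ in $L^4$. With $w,\zeta$ from Lemma \ref{corr}, the function $wv$ lies in the Dirichlet form domain for $A$. For any $\varphi$ in this domain we have
\[
\nabla_A(wv)=w\nabla_0v+v\zeta,\qquad w\nabla_A\varphi=\nabla_0(w\varphi)-\varphi\bar\zeta .
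\]
Moreover $w\varphi\in W_0^{1,3/2}(\Omega)$, so that $\langle\nabla_0v,\nabla_0(w\varphi)\rangle=\langle F,w\varphi\rangle$. Therefore $e=wv-GF$ satisfies
\[
\mathcal R(\varphi):=\langle\nabla_Ae,\nabla_A\varphi\rangle
=\langle F,(w-1)\varphi\rangle-\langle\nabla_0v,\varphi\bar\zeta\,\rangle+\langle v\zeta,\nabla_A\varphi\rangle .
\]
Since $\|\varphi\|_{L^4}\le C\|\nabla_A\varphi\|_{L^2}$, we get $|\mathcal R(\varphi)|\le C\sqrt\mu\,\|\nabla_A\varphi\|_{L^2}$. Hence $\mathcal R(e)=\|\nabla_Ae\|_{L^2}^2\le C\mu$. For $\varphi=wv$ the same formula gives
\[
|\mathcal R(wv)|\le C\big(\|1-w\|_{L^4}+\|\zeta\|_{L^{3/2}}+\|\zeta\|_{L^2}^2\big)\le C\mu .
\]
Thus $\langle e,F\rangle=\mathcal R(GF)=\mathcal R(wv)-\mathcal R(e)=O(\mu)$. As $(G_0-G)F=e+(1-w)v$, we obtain $|\langle(G_0-G)F,F\rangle|\le C\mu$. This suffices, because $G_0-G$ is self-adjoint.
\end{proof}

\section{Zero energy solutions}

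Let $\cM=\{m\in\Z:\nu_m=\varrho\}$. This set has one element if $\varrho<1/2$ and two if $\varrho=1/2$. Let $\varrho'=\min_{m\notin\cM}\nu_m$, and fix $\gamma$ with $\varrho<\gamma<\min\{\varrho',1\}$. We denote by $X$ the space $L^2(D_1)$ with the norm $\|\cdot\|_1$, and we put
\[
v_m(x)=|x|^{\nu_m}e^{im\theta},\qquad E=\operatorname{span}\{v_m:m\in\cM\}\subset X .
\]
The role of the ground state is played by the space
\[
\cN=\big\{h:\ H_Bh=0\text{ in }\R^2,\ \ \|h\|_r=O(r^{\varrho+\eps})\text{ as } r\to\infty\text{ for all }\eps>0\big\}.
\]
By Theorem \ref{ucp} in the appendix, a nonzero element of $\cN$ is nonzero almost everywhere. In particular each $\|\cdot\|_r$ is a norm on $\cN$. These norms are nondecreasing in $r$, by subharmonicity.

\begin{proposition}\label{zero}
We have $\dim\cN=\#\cM$, and the following statements hold.

{\rm(i)} As $r\to\infty$, uniformly in $h\in\cN\setminus\{0\}$ and locally uniformly in $\lambda>0$,
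\begin{equation}\label{regvar}
\dist_X(S_rh,E)=o(\|h\|_r),\qquad \|h\|_{\lambda r}/\|h\|_r\to\lambda^\varrho .
\end{equation}
Consequently, for every $\eps>0$,
\begin{equation}\label{potter}
C_\eps^{-1}(r/s)^{\varrho-\eps}\le\|h\|_r/\|h\|_s\le C_\eps(r/s)^{\varrho+\eps},\qquad 1\le s\le r .
\end{equation}

{\rm(ii)} There are $R_0\ge1$ and a linear map $\Phi:L^2(D_{R_0})\to\cN$ with the following property. If $r\ge R_0$, $H_Bu=f$ in $D_r$ and $N=\|u\|_r+r^2\|f\|_r$, then
\begin{align}
\|u-\Phi u\|_s&\le C\,(s/r)^\gamma N, && R_0\le s\le r,\label{exc}\\
|u(x)-\Phi u(x)|&\le C\,\big((1+|x|)/r\big)^\gamma N, && |x|\le r/2 .\label{excpt}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: the restriction operators.}
For $r\le\infty$ let $\cH^r\subset X$ be the space of solutions of $H^ru=0$ in $D_1$. It is closed by \eqref{local}. Let $P^r$ be the orthogonal projection onto it. Subtracting a Dirichlet solution, we see that
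\begin{equation}\label{proj}
\|(1-P^r)u\|_1\le C\|f\|_1\qquad\text{if } H^ru=f\text{ in } D_1 .
\end{equation}
Since solutions are locally bounded, separation of variables shows that $(v_m)_{m\in\Z}$ is an orthogonal basis of $\cH^\infty$.

We claim that $P^r\to P^\infty$ strongly. Let $\chi\in C_0^\infty(\R^2)$ equal $1$ on $D_2$, and put $u^r=(H^r+1)^{-1}(H^\infty+1)(\chi v_m)$. By Lemma \ref{conv}(ii), $u^r\to v_m$ and $H^ru^r\to0$ in $X$. So $P^rv_m\to v_m$ by \eqref{proj}. If $g\perp\cH^\infty$, then $\|P^rg\|_1^2=\langle P^rg,g\rangle_X\to0$, because the weak limit points of $P^rg$ lie in $\cH^\infty$ by Lemma \ref{conv}(i). The claim follows.

Put $T_j=S_{1/2}P^{2^j}$ and $T=S_{1/2}P^\infty$. The operator $T$ is compact and self-adjoint on $X$, since $Tv_m=2^{-\nu_m}v_m$ and $T=0$ on $(\cH^\infty)^\perp$. If $g_j\to g$ weakly along a subsequence, then $P^{2^j}g_j\to P^\infty g$ weakly, so $T_jg_j\to Tg$ in $X$ by Lemma \ref{conv}(i). Therefore $\|T_j-T\|\to0$.

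\emph{Step 2: construction of the solutions.}
We use Hadamard's graph transform. Write $T_j$ in blocks with respect to $X=E\oplus E^\perp$. Then $T_j^{11}\to2^{-\varrho}$, the off-diagonal blocks tend to zero, and $\|T_j^{22}\|\to2^{-\varrho'}$. For large $j$ and $L:E\to E^\perp$ with $\|L\|\le1$, the operator $T_j$ maps the graph of $L$ bijectively onto the graph of
\[
\cG_j(L)=(T_j^{21}+T_j^{22}L)(T_j^{11}+T_j^{12}L)^{-1}.
\]
We have $\cG_j(0)\to0$, and the Lipschitz constant of $\cG_j$ on the unit ball is at most $2^{\varrho-\varrho'}+o(1)$. So for $j\ge j_0$ the maps $\cG_j$ are contractions of the unit ball with a common constant $\kappa<1$. The limits $L_j=\lim_{n}\cG_{j+1}\circ\dots\circ\cG_n(0)$ exist and satisfy $L_{j-1}=\cG_j(L_j)$. From $\|L_{j-1}\|\le\kappa\|L_j\|+\|\cG_j(0)\|$ we get $L_j\to0$.

Let $E_j$ be the graph of $L_j$. Since $E_j=T_{j+1}E_{j+1}\subset\cH^{2^j}$, the bijection $T_j:E_j\to E_{j-1}$ coincides with $S_{1/2}$. In the original variables it is the restriction from $D_{2^j}$ to $D_{2^{j-1}}$. Hence there is a space $\cN_0$ of solutions in $\R^2$ such that $S_{2^j}:\cN_0\to E_j$ is bijective for all $j\ge j_0$. Its dimension is $\#\cM$.

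For $\lambda\le1$ the operator $S_\lambda$ has norm at most $1/\lambda$ on $X$ and acts on $E$ as multiplication by $\lambda^\varrho$. So $L_j\to0$ implies \eqref{regvar} for $h\in\cN_0$. Iterating it gives \eqref{potter} on $\cN_0$. In particular $\cN_0\subset\cN$.

\emph{Step 3: approximation.}
Let $\Pi_j$ be the orthogonal projection onto $E_j$. Since $\|T_j(1-\Pi_j)\|\to2^{-\varrho'}$, we may increase $j_0\geq0$ so that this norm is at most $2^{-\gamma}$ for $j\ge j_0$. Put $R_0=2^{j_0}$. For $R_0\le2^j\le r$ let $h_j\in\cN_0$ minimize $\|u-h\|_{2^j}$, and let $e_j$ be the minimum. Define $\Phi u=h_{j_0}$. By \eqref{proj},
\[
e_{j-1}\le2^{-\gamma}e_j+C4^j\|f\|_{2^j}\le2^{-\gamma}e_j+C\,(2^j/r)\,N .
\]
For the largest $j$ we have $e_j\le2N$. As $\gamma<1$, it follows that $e_j\le C(2^j/r)^\gamma N$. Hence $\|h_i-h_{i-1}\|_{2^{i-1}}\le C(2^i/r)^\gamma N$. Using \eqref{potter} with $\varrho+\eps<\gamma$, we obtain
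\[
\|h_j-\Phi u\|_{2^j}\le C\sum_{j_0<i\le j}2^{(j-i)(\varrho+\eps)}(2^i/r)^\gamma N\le C(2^j/r)^\gamma N .
\]
This proves \eqref{exc} for dyadic $s$. The other values of $s$ follow by comparison with a neighbouring dyadic radius, using \eqref{potter} when $s>r/2$. Inequality \eqref{excpt} follows from \eqref{exc} and \eqref{local}, since $s^2\|f\|_s\le(s/r)N$. Finally, for $u\in\cN$ we let $r\to\infty$ in \eqref{exc} and find $u=\Phi u$. Thus $\cN=\cN_0$.
\end{proof}

\section{Large time asymptotic of $e^{-tH_B}(x,y)$}

Let $(h_{t,i})_i$ be an orthonormal basis of $\cN$ in $L^2(\R^2,e^{-|z|^2/4t}dz)$. We define
\begin{equation}\label{Kdef}
K_t(x,y)=\sum_ih_{t,i}(x)\,\overline{h_{t,i}(y)},\qquad
\omega_t(x)=\sup_{h\in\cN\setminus\{0\}}\frac{\|h\|_{1+|x|}}{\|h\|_{1+|x|+\sqrt t}}\,.
\end{equation}
The kernel $K_t$ does not depend on the choice of the basis.

\begin{theorem}\label{main}
Let $B$ satisfy assumption \ref{ass}. For every $\eps>0$ there is $\delta>0$ such that
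\begin{equation}\label{main-eq}
\big|e^{-tH_B}(x,y)-K_t(x,y)\big|\le\eps\,\frac{\omega_t(x)\,\omega_t(y)}t\qquad\text{if }\ 1+|x|+|y|\le\delta\sqrt t .
\end{equation}
The error is of lower order than $K_t$: for fixed $R$, for $x,y\in D_R$ and $t\to\infty$,
\begin{equation}\label{size}
\frac{\omega_t(x)\,\omega_t(y)}t\simeq\frac{\omega_t(0)^2}t\simeq\int_{D_R}K_t(z,z)\,dz=t^{-1-\varrho+o(1)} .
\end{equation}
If $\varrho<1/2$, then $\cN$ is spanned by one function $h$, which is nonzero almost everywhere, and locally uniformly in $x,y$
\begin{equation}\label{main-lim}
\lim_{t\to\infty}\ e^{-tH_B}(x,y)\int_{\R^2}|h(z)|^2e^{-|z|^2/4t}\,dz=h(x)\,\overline{h(y)} .
\end{equation}
\end{theorem}

To express the rate in terms of the field we put
\[
\Theta_m(r)=\exp\int_1^r|m-b(s)|\,\frac{ds}s,\qquad J(r)=\int_1^r(b(s)-\alpha)\,\frac{ds}s .
\]
We call $B$ \emph{trivial} if it is a finite sum of point masses with weights in $2\pi\Z$. For such fields $H_B$ is gauge equivalent to $-\Delta$.

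\begin{theorem}\label{rates}
Let $B$ satisfy assumption \ref{ass}. The following asymptotics hold as $t\to\infty$, locally uniformly in $x,y$.

{\rm(i)} Let $\varrho>0$. If $\varrho=1/2$, assume also that $J$ is bounded on $[1,\infty)$ or that $B$ is radial. Then $\cN$ has a basis $(h_m)_{m\in\cM}$ such that $S_rh_m/\Theta_m(r)\to v_m$ in $X$, and
\begin{equation}\label{rate-eq}
e^{-tH_B}(x,y)=\frac1{4\pi\,\Gamma(1+\varrho)\,t}\sum_{m\in\cM}\frac{h_m(x)\,\overline{h_m(y)}+o(1)}{\Theta_m(2\sqrt t)^2}\,.
\end{equation}

{\rm(ii)} If $\varrho=1/2$, then without further assumptions $\liminf t^{3/2}\int_{D_1}e^{-tH_B}(z,z)\,dz>0$.

{\rm(iii)} Let $\varrho=0$, let $B$ be nontrivial, and let $h$ span $\cN$. Then $\ell=\lim_{r\to\infty}\|h\|_r/\log r$ exists in $(0,\infty]$, and
\begin{equation}\label{rate-int}
\lim_{t\to\infty}t\,(\log t)^2\,e^{-tH_B}(x,y)=\frac{h(x)\,\overline{h(y)}}{\pi\,\ell^2}\,.
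\end{equation}
If \eqref{logmom} holds, then $\ell<\infty$.
\end{theorem}

\begin{remark}
If $\varrho>0$ and $m\in\cM$, then $\Theta_m(r)=c_m\,r^\varrho e^{\pm J(r)}$ for large $r$. Hence for $0<\varrho<1/2$ the kernel $t^{1+\varrho}e^{-tH_B}(x,y)$ has a finite limit which is not identically zero if and only if $J$ has a finite limit. For $\varrho=1/2$ this condition is sufficient. It is implied by \eqref{logmom}.
\end{remark}

\begin{remark}
Under the hypotheses of \cite[Thm.~4.1]{k1}, $\cN$ is spanned by the positive radial solution. We thus recover that theorem, with equal upper and lower limits.

A lower bound of order $t^{-1-\varrho}$ at \emph{every} point is false for larger fluxes. Let $B$ be continuous with compact support, $|\alpha|>1/2$ and $\varrho<1/2$. By \eqref{regvar} and elliptic regularity, $h$ has winding number $m\ne0$ on large circles, so it vanishes at some point $x$. There \eqref{kx} below gives $e^{-tH_B}(x,x)=O(t^{-1-\gamma})$ for all $\gamma<1-\varrho$. We do not determine the exact rate on this null set.
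\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=\sqrt t$ and equip $\cN$ with the scalar product $\langle\cdot,\cdot\rangle_r$ of the norm $\|\cdot\|_r$. For $g\in L^2(\R^2)$ let
\[
u=e^{-tH_B/2}S_r^{-1}g=S_r^{-1}e^{-H^r/2}g,\qquad \Psi_rg=\Phi u\in\cN .
\]
By the spectral theorem, $\|u\|_r+r^2\|H_Bu\|_r\le C\|g\|_{L^2}$. So $\Psi_r:L^2\to\cN$ is bounded uniformly in $r\geq R_0$, by \eqref{exc}.

We first find the limit of $\Psi_r$. From \eqref{ab} and the power series of $I_\nu$ we get, for $|x|\le1$,
\[
\big|(e^{-H^\infty/2}g)(x)-(\Psi g)(x)\big|\le C|x|^\gamma\|g\|_{L^2},
\]
where
\[
\Psi g=\sum_{m\in\cM}\langle g,\phi_m\rangle\,v_m,\qquad \phi_m(y)=\frac{e^{-|y|^2/2}\,v_m(y)}{2^{1+\varrho}\pi\,\Gamma(1+\varrho)}\,.
\]
Fix $s\in(0,1)$. This bound, \eqref{exc} and Lemma \ref{conv}(ii) give
\[
\|S_r\Psi_rg-\Psi g\|_s\le\big(Cs^\gamma+o(1)\big)\|g\|_{L^2},\qquad r\to\infty .
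\]
By \eqref{regvar}, the function on the left is within $o(\|g\|_{L^2})$ of $E$ in $X$. On $E$ we have $\|\cdot\|_s=s^\varrho\|\cdot\|_1$. Therefore $\limsup_r\|S_r\Psi_r-\Psi\|_{L^2\to X}\le Cs^{\gamma-\varrho}$. Letting $s\to0$, we conclude that $S_r\Psi_r\to\Psi$ in norm.

The functions $\phi_m$ are orthogonal, $\|\phi_m\|_{L^2}^2=(4^{1+\varrho}\pi\Gamma(1+\varrho))^{-1}$, and $\|v_m\|_1^2=(1+\varrho)^{-1}$. So $\Psi\Psi^*$ is $c_\varrho$ times the orthogonal projection onto $E$, where $c_\varrho^{-1}=4^{1+\varrho}\pi\,\Gamma(2+\varrho)$. Since $S_r:\cN\to X$ is an isometry, \eqref{regvar} yields
\begin{equation}\label{gram}
\Psi_r\Psi_r^*=c_\varrho+o(1)\qquad\text{in operator norm on }\cN .
\end{equation}

Next we pass to kernels. We have $u(x)=\langle g,k_x\rangle$ with $k_x(z)=t\,\overline{p_{t/2}(x,rz)}$. By \eqref{semi}, $t\,p_t(x,y)=\langle k_y,k_x\rangle$. Define $\kappa_x\in\cN$ by $h(x)=\langle h,\kappa_x\rangle_r$ for $h\in\cN$. For $|x|\le r/2$,
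\begin{equation}\label{kx}
\|k_x-\Psi_r^*\kappa_x\|_{L^2}\le C\big((1+|x|)/r\big)^\gamma,\qquad \|\kappa_x\|_r\le C\,\omega_t(x).
\end{equation}
The first bound is \eqref{excpt}, and the second follows from \eqref{local} and \eqref{potter}. By \eqref{potter} we also have $((1+|x|)/r)^\gamma=o(\omega_t(x))$ as $(1+|x|)/r\to0$. So \eqref{gram} gives
\begin{equation}\label{almost}
t\,p_t(x,y)=c_\varrho\langle\kappa_y,\kappa_x\rangle_r+o\big(\omega_t(x)\omega_t(y)\big)\qquad\text{as }(1+|x|+|y|)/r\to0 .
\end{equation}

Finally, \eqref{regvar}, \eqref{potter} and dominated convergence show that, uniformly in $h\in\cN$,
\begin{equation}\label{gauss-norm}
\int|h|^2e^{-|z|^2/4t}dz=4\pi t\int_0^\infty s\,e^{-s}\,\|h\|^2_{2r\sqrt s}\,ds=\big(c_\varrho^{-1}+o(1)\big)\,t\,\|h\|_r^2 .
\end{equation}
Hence $tK_t(x,y)=c_\varrho\langle\kappa_y,\kappa_x\rangle_r+o(\|\kappa_x\|_r\|\kappa_y\|_r)$, and \eqref{main-eq} follows from \eqref{almost}.

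The integral in \eqref{size} is the trace of the form $\int_{D_R}|h|^2$ on $\cN$ with respect to the Gaussian scalar product. By \eqref{gauss-norm} it is comparable to $t^{-1}\sup_h\|h\|_1^2/\|h\|_r^2$. So \eqref{size} follows from \eqref{potter}, and \eqref{main-lim} is the case $\dim\cN=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
We derive a difference equation for the leading Fourier coefficients and argue as in Levinson's theorem on asymptotic integration. Define $Y_j:\cN\to\C^{\cM}$ by
\[
(Y_jh)_m=c\int_{1/2<|x|<1}h(2^jx)\,e^{-im\theta}\,dx,\qquad c^{-1}=\int_{1/2<|x|<1}|x|^\varrho\,dx .
\]
By \eqref{regvar},
\begin{equation}\label{Y}
S_{2^j}h=\sum_{m\in\cM}(Y_jh)_m\,v_m+o(\|h\|_{2^j})\qquad\text{in } X .
\end{equation}
So for large $j$ the map $Y_j$ is invertible and $|Y_jh|\simeq\|h\|_{2^j}$. Moreover $W_j:=Y_{j+1}Y_j^{-1}\to2^\varrho$.

Let $v$ solve $(\nabla-iA_\beta)^2v=0$ in $\Omega_4$, and put $\nu=|m-\beta|$. The $m$-th Fourier coefficient $f(s)$ of $v$ on the circle $|x|=s$ is a combination of $s^{\pm\nu}$, or of $1$ and $\log s$ if $\nu=0$. In both cases $f(2s)+f(s/2)=(2^\nu+2^{-\nu})f(s)$. We apply Lemma \ref{lip} to $S_{2^j}h$, with $\Omega'=\Omega_4$, $\Omega=\Omega_8$ and the decomposition \eqref{split}. This gives
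\begin{equation}\label{rec}
Y_{j+1}+Y_{j-1}=\big(\Lambda_j+\Lambda_j^{-1}+O(\mu(2^j))\big)Y_j,\qquad \Lambda_j=\operatorname{diag}\big(2^{|m-b(2^j)|}\big)_{m\in\cM}.
\end{equation}

Assume that $\varrho>0$. We rewrite \eqref{rec} as
\[
W_j-\Lambda_j=\Lambda_j^{-1}(W_{j-1}-\Lambda_j)W_{j-1}^{-1}+O(\mu(2^j)).
\]
Since $\|\Lambda_j^{-1}\|\|W_{j-1}^{-1}\|\to4^{-\varrho}<1$, there is $\kappa<1$ such that for large $j$
\[
\|W_j-\Lambda_j\|\le\kappa\|W_{j-1}-\Lambda_{j-1}\|+\|\Lambda_j-\Lambda_{j-1}\|+C\mu(2^j).
\]
The last two terms are summable, because $b$ has bounded variation and $\sum_j\mu(2^j)<\infty$. Hence
\begin{equation}\label{summ}
\sum_j\|W_j-\Lambda_j\|<\infty .
\end{equation}

(i) Put $Z_j=\Lambda_{j-1}\cdots\Lambda_0$. As $b$ has bounded variation, $(Z_j)_{mm}/\Theta_m(2^j)$ has a positive limit. We have
\[
Z_{j+1}^{-1}Y_{j+1}=\big(1+Z_{j+1}^{-1}(W_j-\Lambda_j)Z_j\big)Z_j^{-1}Y_j .
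\]
The norms of $Z_{j+1}^{-1}(W_j-\Lambda_j)Z_j$ are summable by \eqref{summ} in each of our cases. If $\varrho<1/2$, the matrices are scalars. If $J$ is bounded, the two diagonal entries of $Z_j$ are comparable. If $B$ is radial, $Y_j$ intertwines the rotations with the matrices $\operatorname{diag}(e^{im\vartheta})$, so $W_j$ is diagonal.

Hence $Z_j^{-1}Y_j$ has an invertible limit. Let $h_m$ be a suitable multiple of the preimage of the $m$-th unit vector under this limit. In the radial case $h_m$ has the form $f_m(|x|)e^{im\theta}$. In all cases \eqref{Y} gives $S_rh_m/\Theta_m(r)\to v_m$ along $r=2^j$. This extends to all $r$, since $\Theta_m(\lambda r)/\Theta_m(r)\to\lambda^\varrho$ locally uniformly. By \eqref{gauss-norm}, the functions
\[
\big(4\pi\Gamma(1+\varrho)\,t\big)^{-1/2}\,\Theta_m(2\sqrt t)^{-1}\,h_m
\]
are asymptotically orthonormal for the Gaussian weight. Now \eqref{rate-eq} follows from Theorem \ref{main}.

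(ii) Here $\det\Lambda_j=2$ for large $j$, so $|\det Y_j|\simeq2^j$ by \eqref{summ}. Thus for each large $j$ there is $h\in\cN$ with $\|h\|_1=1$ and $\|h\|_{2^j}\le C2^{j/2}$. This means that $\omega_t(0)^2\ge c\,t^{-1/2}$, and Theorem \ref{main} applies.

(iii) Since $|h|$ is subharmonic, its mean over the circle $|x|=r$, divided by $\log r$, tends to $\ell=\frac1{2\pi}\int\Delta|h|\in[0,\infty]$. The same is then true of its mean over $D_r$. The latter is asymptotic to $\|h\|_r$ by \eqref{regvar}, because $|v_m|=1$ for $m\in\cM$.

Suppose that $\ell=0$. Then $|h|$ is harmonic and nonnegative, hence a positive constant. Testing the equation with $\chi^2h$ and using \eqref{dia}, we get $\nabla h=iAh$. For any centre and almost every radius, the circulation of $A$ along the circle is therefore in $2\pi\Z$. By continuity of measures, $B(D)\in2\pi\Z$ for every open disc $D$. So the atoms of $B$ have weights in $2\pi\Z$ and are finite in number. The remaining part of $B$ takes values in $2\pi\Z$ on discs and is uniformly small on small discs. It thus vanishes on all small discs, and so it is zero. Hence $B$ is trivial, contrary to the assumption.

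So $\ell>0$, and \eqref{rate-int} follows from \eqref{main-lim} and \eqref{gauss-norm}.

Assume now \eqref{logmom}. Then $\sum_{j\ge1}j\mu(2^j)<\infty$, and $|b(2^j)-\alpha|$ is both summable and $O(1/j)$. So for $y_j=Y_jh$ equation \eqref{rec} takes the form $y_{j+1}-2y_j+y_{j-1}=\eps_jy_j$ with $\sum j|\eps_j|<\infty$. The numbers $M_j=|y_0|+\max_{1\le i\le j}|y_i-y_{i-1}|$ satisfy $|y_j|\le jM_j$, and hence $M_{j+1}\le(1+j|\eps_j|)M_j$ for large $j$. They are therefore bounded, and $\ell<\infty$.
\end{proof}

\section{Heat kernel estimates}\label{sec-est}

The weight $\omega_t$ from \eqref{Kdef} controls the kernel for all $x,y$ and $t$. If $B$ is nontrivial and satisfies \eqref{logmom}, then by Theorem \ref{rates}
\begin{equation}\label{omega}
\omega_t(x)\simeq\Big(\frac{1+|x|}{1+|x|+\sqrt t}\Big)^{\varrho}\ \ \text{if }\varrho>0,\qquad
\omega_t(x)\simeq\frac{\log(2+|x|)}{\log(2+|x|+\sqrt t)}\ \ \text{if }\varrho=0 .
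\end{equation}
So the next result contains the on-diagonal bound proved for radial fields in \cite[Thm.~5.1]{k1}.

\begin{theorem}\label{gauss}
Under assumption \ref{ass}, for every $\eps>0$ there is $C$ such that
\[
|e^{-tH_B}(x,y)|\le C\,\frac{\omega_t(x)\,\omega_t(y)}t\ e^{-\frac{|x-y|^2}{(4+\eps)t}},\qquad x,y\in\R^2,\ \ t>0 .
\]
\end{theorem}

\begin{proof}
Let $r=\sqrt t$. Every $u$ in the domain of $H_B$ satisfies
\begin{equation}\label{mv}
|u(x)|\le C\,r^{-1}\omega_t(x)\big(\|u\|_{L^2(D(x,2r))}+t\|H_Bu\|_{L^2(D(x,2r))}\big).
\end{equation}
For $r\ge R_0$ and $|x|\le r/2$ this follows from Proposition \ref{zero} and the second bound in \eqref{kx}. In the remaining cases $\omega_t(x)\ge c>0$ by \eqref{potter}, and \eqref{local} suffices.

We now use Davies' method of exponential weights \cite[Chap.~3]{da}. Let $\phi$ be real, bounded and Lipschitz with $|\nabla\phi|\le k$. For $z=\tau e^{i\vartheta}$ with $|\vartheta|<\pi/2$, put $v=e^\phi e^{-zH_B}g$. Then
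\[
\frac12\frac d{d\tau}\|v\|_{L^2}^2=-\re\Big(e^{i\vartheta}\langle\nabla_Av-v\nabla\phi,\ \nabla_Av+v\nabla\phi\rangle\Big)\le\frac{k^2}{\cos\vartheta}\,\|v\|_{L^2}^2 .
\]
Hence $\|e^\phi e^{-zH_B}e^{-\phi}\|\le\exp(k^2|z|^2/\re z)$. Cauchy's formula on a small circle around $t$ gives, for any $\delta>0$,
\[
\|e^\phi e^{-tH_B}e^{-\phi}\|+\|e^\phi\,tH_Be^{-tH_B}e^{-\phi}\|\le C_\delta\,e^{(1+\delta)k^2t}.
\]
By truncation this extends to $\phi(x)=\xi\cdot x$, with $k=|\xi|$. We insert $u=e^{-tH_B}g$ in \eqref{mv} and use $2r|\xi|\le\delta t|\xi|^2+1/\delta$. By duality,
\[
\big\|p_t(x,\cdot)\,e^{\xi\cdot(x-\cdot)}\big\|_{L^2}\le C_\delta\,t^{-1/2}\omega_t(x)\,e^{(1+2\delta)|\xi|^2t}.
\]
Using this for $(x,\xi)$ and $(y,-\xi)$ in \eqref{semi}, we obtain
\[
|p_{2t}(x,y)|\le C_\delta\,t^{-1}\omega_t(x)\,\omega_t(y)\,e^{2(1+2\delta)|\xi|^2t-\xi\cdot(x-y)} .
\]
It remains to optimize in $\xi$ and to note that $\omega_t\simeq\omega_{2t}$.
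\end{proof}

Let $L^2_\beta=L^2(\R^2,(1+|x|)^\beta dx)$.

\begin{proposition}\label{weighted}
Under assumption \ref{ass}, for every $\beta>2+2\varrho$,
\[
\|e^{-tH_B}\|_{L^2_\beta\to L^2}\simeq t^{-1/2}\,\omega_t(0),\qquad t\ge1 .
\]
The same holds with the weight $e^{|x|^2/4}$ in place of $(1+|x|)^\beta$.
\end{proposition}

\begin{proof}
By \eqref{semi}, the squared norm is at most $\int p_{2t}(x,x)(1+|x|)^{-\beta}dx$. By \eqref{potter}, $\omega_t(x)\le C_\eps(1+|x|)^{\varrho+\eps}\omega_t(0)$. So the upper bound follows from Theorem \ref{gauss}.

For either weight, the squared norm is at least a constant times the norm of the operator with kernel $p_{2t}$ in $L^2(D_1)$. The kernel $K_{2t}$ is nonnegative definite and has rank at most two. So \eqref{main-eq} and \eqref{size} give the lower bound for large $t$. It extends to all $t\ge1$ because the norm is nonincreasing in $t$.
\end{proof}

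For nontrivial fields satisfying \eqref{logmom}, the norm considered in \cite{kr,ck} is thus of exact order $t^{-(1+\varrho)/2}$ if $\varrho>0$, and $t^{-1/2}(\log t)^{-1}$ if $\varrho=0$.

\section{Example: Slowly decaying fields}\label{sec-ex}

Let $B$ be smooth and radial, with
\[
b(r)=\alpha+\frac\kappa{\log r},\qquad\text{that is,}\qquad B=-\frac\kappa{r^2(\log r)^2},
\]
for large $r$, where $\kappa\ne0$ and $0\le\alpha\le1/2$. Then $\int|B|\,(\log(2+|x|))^s\,dx<\infty$ for every $s<1$, but \eqref{logmom} fails. As $t\to\infty$,
\[
\int_{D_1}e^{-tH_B}(x,x)\,dx\simeq
\begin{cases}
t^{-1}(\log t)^{-1-\sqrt{1+4\kappa^2}} & \text{if }\alpha=0,\\
t^{-1-\alpha}(\log t)^{-2\kappa} & \text{if }0<\alpha<1/2,\\
t^{-3/2}(\log t)^{2|\kappa|} & \text{if }\alpha=1/2 .
\end{cases}
\]
The last two cases follow from \eqref{rate-eq}. If $\alpha=0$, the regular radial solution $h$ is positive and nondecreasing. In the variable $s=\log r$ it satisfies $h''=\kappa^2s^{-2}h$ for large $s$. Hence $h\sim c\,s^{(1+\sqrt{1+4\kappa^2})/2}$ with $c>0$, and \eqref{main-lim} applies. So the power of the logarithm in \eqref{logmom} cannot be lowered in any of the three regimes.

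Half-integer flux is exceptional in another respect. For $\varrho<1/2$, equation \eqref{main-lim} shows that $p_t(x,y)/p_t(z,z)$ converges whenever $h(z)\ne0$. Now take a smooth radial field with
\[
b(r)=\frac12+\frac{\cos\log\log r}{\log r}
\]
for large $r$. This field is integrable. With $\sigma_t=2\sin\log\log\sqrt t$ and some $c_0,c_1>0$, equation \eqref{rate-eq} gives
\[
t^{3/2}\,e^{-tH_B}(x,x)=c_0\,e^{-\sigma_t}|h_0(x)|^2+c_1\,e^{\sigma_t}|h_1(x)|^2+o(1).
\]
Here $h_m=f_m(|x|)e^{im\theta}$, so $h_0(0)\ne0$ and $h_1(0)=0$. Therefore $p_t(x,x)/p_t(0,0)$ has no limit at any point where $h_1(x)\ne0$.

\appendix

\section{Unique continuation}

\begin{theorem}\label{ucp}
Let $B$ satisfy assumption \ref{ass}. If $H_Bu=0$ in $\R^2$ and $u$ vanishes on a set of positive measure, then $u=0$.
\end{theorem}

The proof combines Carleman's weights $|z|^{-n}$ and the Aharonov-Casher factorization with Lemma \ref{lip}. It uses nothing from the later sections.

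\begin{proof}
We identify $\R^2$ with $\C$, and $|u|$ with its upper semicontinuous subharmonic representative. Call $u$ \emph{flat} at $z$ if $\sup_{D(z,s)}|u|=O(s^N)$ as $s\to0$ for all $N$. If $0$ is a density point of the zero set, then \eqref{local} gives $\|u\|_s\le o(1)\|u\|_{2s}$. So $u$ is flat at every such point. We shall prove the following.

\smallskip
\emph{Claim. There is an absolute constant $\eps\in(0,1]$ such that if $|B|(D_4)\le\eps$ and $u$ is flat at $0$, then $u=0$ in $D_{1/2}$.}
\smallskip

Remove from $\C$ the finitely many points with $|B|(\{z\})\ge\eps$. By the claim, translated and rescaled, the flat points form an open and closed subset of the remaining connected set. This proves the theorem.

The part of $B$ outside $D_4$ can be gauged away in $D_4$. So we assume that $B$ is concentrated on $D_4$ and that the equation holds there. With $\pd=\pd/\pd z$, put
\[
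\phi(z)=\frac1{2\pi}\int\log|z-y|\,dB(y),\qquad F=e^\phi(\pd u-u\,\pd\phi).
\]
Since $A=(\nabla\phi)^\perp$, we have $|F|\le e^\phi|\nabla_Au|$. For a disc $V=D(z_0,l)$ we write $4V=D(z_0,4l)$ and
\[
\phi_V=\frac1{2\pi}\int\log(l+|z_0-y|)\,dB(y),\qquad [\eta]_V=\sum_{k=0}^2l^k\|\nabla^k\eta\|_{L^\infty}.
\]

\emph{Step 1: $F$ is almost holomorphic.}
Let $0<\|\sigma\|\le1$ and $\psi(z)=\frac1{2\pi}\int\log\frac{|z-y|}{1+|y|}\,d\sigma(y)$. By convexity, $|e^\psi-1|\le\|\sigma\|\,e^{|\psi|/\|\sigma\|}$. The inequalities of Jensen and Minkowski then give
\[
\|e^\psi-1\|_{L^2(D_1)}+\|\nabla\psi\|_{L^{3/2}(D_1)}\le C\|\sigma\| .
\]
In the same way $e^\phi\in L^2_{loc}$. If $H_\sigma U=0$ in $D_2$, it follows from \eqref{local} that
\begin{equation}\label{a1}
\big\|e^\psi(\pd U-U\pd\psi)-\pd U\big\|_{L^1(D_1)}\le C\|\sigma\|\sup_{D_2}|U| .
\end{equation}
We deduce that for $4V\subset D_3$ and $\eta\in C_0^\infty(V)$,
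\begin{equation}\label{a2}
\Big|\int F\,\bar\pd\eta\Big|\le C\,|B|(4V)\ e^{\phi_V}\,[\eta]_V\,\sup_{4V}|u| .
\end{equation}
To see this, change variables so that $V=D_1$, and let $\sigma$ be the part of the field in $4V$. Then $\phi-\phi_V=\psi+\re f$, where $f$ is holomorphic in $4V$ and $|f|\le C$ in $D_2$. The function $U=e^{-i\im f}u$ solves $H_\sigma U=0$ in $D_2$, and
\[
F=e^{\phi_V}e^fe^\psi(\pd U-U\pd\psi).
\]
By \eqref{a1}, $e^{-\phi_V}\int F\bar\pd\eta$ equals $-\frac14\int U\Delta(e^f\eta)$ up to an error allowed in \eqref{a2}. By Lemma \ref{lip}, $U$ is within $C\|\sigma\|\sup_{D_2}|U|$ of a harmonic function in $L^2(D_1)$. This proves \eqref{a2}.

\emph{Step 2: a weighted maximum.}
Suppose that $u$ is flat at $0$ but does not vanish identically in $D_{1/2}$. Then
\[
M_n=\max_{0<|z|\le3}|z|^{-n-1/2}|u(z)|
\]
is finite and tends to infinity with the integer $n$. For large $n$ it is attained at a point $z_0$ with $|z_0|<1$. After a rotation, $z_0>0$. Put $l=z_0/n$ and $V=D(z_0,l)$. For $\eta\in C_0^\infty(V)$ with $[\eta]_V\le1$, let
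\[
\Xi(z)=\frac1\pi\int\Big(\frac yz\Big)^n\frac{\eta(y)}{z-y}\,dy,
\]
where $dy$ is the area measure. Then $\bar\pd\,\Xi=\eta$ in $\C\setminus\{0\}$.

Fix a radial $\chi\in C_0^\infty(D_2)$ equal to $1$ on $D_{3/2}$. Take a Whitney covering of $D_2\setminus\{0\}$ by discs $V_i=D(z_i,|z_i|/n)$, $z_i\in D_2$, and a subordinate partition of unity $(\varphi_i)$. We choose them so that the overlap of the discs $4V_i$ and the numbers $[\varphi_i]_{V_i}$ are bounded independently of $n$. By flatness and \eqref{local}, $|z|^{-N}F$ is integrable near $0$ for every $N$. Hence
\begin{equation}\label{a3}
\int F\eta=\sum_i\int F\,\bar\pd(\varphi_i\chi\,\Xi)-\int F\,\Xi\,\bar\pd\chi .
\end{equation}
Put $q_i=|z_i|/z_0$ and $s_i=1+|z_i-z_0|/l$, so that $\max\{1,q_i\}\le s_i$. We have
\[
[\varphi_i\chi\,\Xi]_{V_i}\le\frac{C\,l}{q_i^{n}s_i},\qquad
\sup_{4V_i}|u|\le Cq_i^{n+1/2}|u(z_0)|,\qquad
e^{\phi_{V_i}-\phi_V}\le\Big(\frac{2s_i}{\min\{1,q_i\}}\Big)^{1/2}.
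\]
The first two bounds use $|z|^n\simeq|z_i|^n$ on $4V_i$. In the first, when $|z_i-z_0|\le4l$, the derivatives of the Cauchy integral are put on $y^n\eta(y)$. The third holds because $|z_i|/n+|z_i-y|$ and $l+|z_0-y|$ differ by at most $2|z_i-z_0|$, both are at least $l\min\{1,q_i\}$, and $\|B\|\le1$.

The product of the three bounds is at most $Cl\,|u(z_0)|$. By \eqref{a2}, the sum in \eqref{a3} is therefore at most $C\eps\,l\,e^{\phi_V}|u(z_0)|$ in modulus. The last term in \eqref{a3} is bounded by $C_ul^2z_0^n$, with $C_u$ independent of $n$. Since $e^{\phi_V}\ge c\,l^{1/2}$, $l\le z_0$ and $|u(z_0)|=M_nz_0^{n+1/2}$, we obtain
\begin{equation}\label{a4}
\Big|\int F\eta\Big|\le C\big(\eps+C_u/M_n\big)\,l\,e^{\phi_V}|u(z_0)| .
\end{equation}
The same argument applies, at the same point $z_0$, to $\bar u$ and the field $-B$. We fix $n$ so large that $C_u/M_n\le\eps$ in both cases.

\emph{Step 3: conclusion.}
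Let $U(z)=u(z_0+lz)/|u(z_0)|$. Then $|U(z)|\le|1+z/n|^{n+1/2}\le C$ in $D_2$. By \eqref{local}, the norm of $U$ in $W^{1,3/2}(D_1)$ is bounded by an absolute constant. Subharmonicity and the bound on $|U|$ give
\begin{equation}\label{a5}
\frac1\pi\int_{D_1}|U|\ge1,\qquad |U|\le e^{-1/4}\ \text{ in } D(-\tfrac12,\tfrac14).
\end{equation}
We combine \eqref{a4} with \eqref{a1}, where $\sigma$ is now the whole rescaled field. Doing so for both $u$ and $\bar u$, we get
\[
\Big|\int\eta\,\nabla U\Big|\le C\eps\,[\eta]_{D_1},\qquad \eta\in C_0^\infty(D_1).
\]
If the claim failed for a sequence $\eps\to0$, a subsequence of the corresponding functions $U$ would converge in $L^1(D_1)$ to a constant. No constant satisfies \eqref{a5}, so the claim is proved.
\end{proof}

\end{document}
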